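# Learning the optimal reconstruction of partially observed functional data: minimax rates and a phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random curve is measured with noise at up to $m$ points in part of its domain. Its optimal reconstruction is its conditional expectation, which must be learned from $n$ other discretely and partially observed curves. We assume nothing about the law of the curves except that they lie in a Hölder ball of order $\alpha$. We prove that, for all $n$ and $m$, the minimax excess risk over the conditional expectation is of order
$$\min\Big\{1,\ e^{\Theta(m^{1/(2\alpha+1)})}\,n^{-2\alpha/(2\alpha+1)}\Big\}.$$
For bounded $m$, the fully nonlinear optimal reconstruction can therefore be learned at the rate of one-dimensional smoothing, with no logarithmic loss. This exponent persists exactly as long as $m=o((\log n)^{2\alpha+1})$. Uniform consistency is impossible once $m$ exceeds a constant multiple of $(\log n)^{2\alpha+1}$. For the best linear reconstruction, under a kurtosis condition and for $\alpha>1/2$, the exponential factor is replaced by $m^{1/(2\alpha+1)}$, up to logarithms.

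## 1. Introduction

Kneip and Liebl [1] asked how best to recover the missing part of a curve. They identified the best *linear* reconstruction operator and estimated it from noisy discrete data. Two questions remain. Can the truly optimal reconstruction be learned? And what is the best possible accuracy, for either target?

The restriction to linear rules can be very costly. Let $X=\xi b_1+(\xi^2-\frac13)b_0$, where $\xi$ is uniform on $[-1,1]$, $b_1$ is a bump in the observed region, and $b_0$ is a bump in the missing region. The best linear reconstruction of the missing part is zero, although the observed part determines it.

### Previous results

*Linear reconstruction.* The standard methods are those of Yao, Müller and Wang [2], Kraus [3], and Kneip and Liebl [1]. The rates in [1] assume twice differentiable curves, eigenvalues of order $k^{-a}$, eigenvalue gaps, and bounded extrapolated eigenfunctions. Optimizing their Theorem 4.2 gives a squared error bound no better than
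$$m^{-(a-1)/(a+1)}+n^{-(a-1)/(2a+4)}.\tag{1}$$
Kraus and Stefanucci [4] showed that ridge reconstruction asymptotically attains the best linear risk. Ofner and Hörmann [5] obtained uniform rates for processes of finite, growing rank on dense grids. These works give no minimax lower bounds.

*Related minimax theory.* Cai and Yuan [6] showed that smooth sample paths allow covariance estimation at a nearly one-dimensional rate. Yan and Yao [7, 8] recently found the minimax rates for functional linear regression and principal components under discrete sampling. Their regression theory assumes a linear model with a regular slope. As shown in [1], such a slope generally does not exist in reconstruction.

*Nonlinear reconstruction.* Nonlinear methods exist [9, 10], but I know of no minimax theory for them in this setting. Treating the conditional expectation as a generic smooth function of $m+1$ time points suggests the rate $n^{-2\alpha/(2\alpha+m+1)}$.

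*Empirical Bayes.* Our problem is an empirical Bayes problem with an unknown prior on a function space. Nearly parametric regret is known for Gaussian location mixtures in fixed dimension [11, 12], with sharp results in dimension one [13, 14]. These results do not cover priors on function spaces.

### What is new

Theorem 1 determines the minimax regret for the conditional expectation, for every $n$, $m$ and $\alpha>0$, up to constant factors and the constant in the exponent. It needs no Gaussianity of the curves and no rank, eigenvalue or eigenfunction condition. It rests on Theorem 2: for fixed $m$, the laws of the data generated by *all distributions* on a Hölder ball have entropy of no larger order than the ball itself.

Theorem 3 solves the linear problem, up to constants for dense designs and up to logarithms otherwise. Corollary 2 improves both exponents in (1).

## 2. Model and results

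Fix $\alpha>0$, and put $r_0=\lceil\alpha\rceil-1$ and
$$\theta=\frac{2\alpha}{2\alpha+1}.$$
For $x:[0,1]\to\mathbb R$, let $\|x\|_\alpha$ be the maximum of $\|x^{(j)}\|_\infty$ for $j\le r_0$ and the $(\alpha-r_0)$-Hölder seminorm of $x^{(r_0)}$. Let $B_L=\{x:\|x\|_\alpha\le L\}$. Let $\mathcal P_L$ be the set of all Borel probability measures on $B_L\subset C[0,1]$. Unmarked norms of functions are $L^2[0,1]$ norms.

**Training data.** The following variables are mutually independent, for $1\le i\le n$ and $0\le j\le m$, where $m\geq 1$:

- curves $X_i$ with unknown law $\Pi$;
- times $U_{ij}$, uniform on $[0,1]$;
- errors $\varepsilon_{ij}\sim N(0,1)$;
- windows $O_i\subseteq[0,1]$, which are finite unions of intervals with a common unknown law.

The $i$th record consists of $O_i$, the times, and the responses
$$Y_{ij}=X_i(U_{ij})+\varepsilon_{ij}\qquad\text{for those } j\text{ with }U_{ij}\in O_i.$$
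Unit noise variance is a normalization. Section 8 treats unknown variance.

**The curve to be reconstructed.** An independent $X\sim\Pi$ is observed in the same way, with $m$ times $U_1,\dots,U_m$ and a given window $O$. Call these data $\mathcal D$. Training curves have one more time point, which is necessary (Section 8).

The optimal reconstruction is
$$X^*_\Pi(u)=E_\Pi[X(u)\mid\mathcal D].$$
The regret of a reconstruction $\hat X$ computed from the training data and $\mathcal D$ is
$$E\|\hat X-X\|^2-E\|X_\Pi^*-X\|^2=E\|\hat X-X^*_\Pi\|^2.$$
Let $R(n,m)$ be its minimax value over $\mathcal P_L$. We use two conditions.

- **(C)** $P(O_1=[0,1])\ge\pi_0>0$. This is also assumed in [1].
- **(M)** Both $O$ and its complement contain an interval of positive length.

Constants $c,C>0$ may change from line to line. They never depend on $n$, $m$ or $\Pi$. Put
$$d=1+L^{1/\alpha}+(mL^2)^{1/(2\alpha+1)}.\tag{2}$$

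**Theorem 1 (optimal reconstruction).**

(a) There is a sieve maximum likelihood estimator $\hat\Pi$, not depending on $O$ or on the law of the windows, such that for all $\Pi\in\mathcal P_L$ and all $O$,
$$\int_0^1 P\big(O_1\supseteq O\cup\{u\}\big)\;E\big(X^*_{\hat\Pi}(u)-X^*_\Pi(u)\big)^2\,du\le e^{Cd}\,n^{-\theta}.$$
Here $C$ depends only on $\alpha$.

(b) Under (C) and (M), for all $n,m\ge1$,
$$c\min\big\{1,\ e^{c\,m^{1/(2\alpha+1)}}n^{-\theta}\big\}\le R(n,m)\le C\min\big\{1,\ e^{C\,m^{1/(2\alpha+1)}}n^{-\theta}\big\}.$$
The constants depend only on $\alpha,L,\pi_0$ and $O$.

For a sequence $m=m_n$, part (b) has the following consequences.

- $R\asymp n^{-\theta}$ if and only if $m$ is bounded.
- $R=n^{-\theta+o(1)}$ if and only if $m=o((\log n)^{2\alpha+1})$.
- $R\to0$ if $m\le c(\log n)^{2\alpha+1}$, whereas $R\asymp1$ if $m\ge C(\log n)^{2\alpha+1}$.

The regret grows with $m$ because the benchmark improves with $m$.

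Let $P_\Pi$ be the law of a complete record $(U_{1j},Y_{1j})_{j=0}^m$.

**Theorem 2 (entropy).** For $0<\epsilon\le1$ there is a finite set $\mathcal S\subset\mathcal P_L$ with
$$\log|\mathcal S|\le e^{Cd}\epsilon^{-1/\alpha},\qquad \sup_{\Pi\in\mathcal P_L}\ \min_{\Pi'\in\mathcal S}\chi^2(P_\Pi\,\|\,P_{\Pi'})\le\epsilon^2.$$
Here $C$ depends only on $\alpha$.

The explicit dependence on $L$ extends the result to unbounded processes, including Gaussian ones.

**Corollary 1.** Assume (C), $\alpha>1/2$ and $m=o((\log n)^{2\alpha})$. For fixed $L_0$, regret $n^{-\theta+o(1)}$ is attainable uniformly over all laws with $E\exp(\|X\|_\alpha^2/L_0^2)\le2$.

We now turn to linear reconstruction. Let $X^{\rm lin}_\Pi(u)$ be the best predictor of $X(u)$ that, given the times, is affine in the observed responses. This is the untruncated population predictor of [2].

Fix $\kappa\ge3$. Let $\mathcal Q_L$ consist of the laws such that $E\|X\|_\alpha^4\le L^4$ and $EZ^4\le\kappa(EZ^2)^2$ for every finite linear combination $Z$ of the variables $X(t)-EX(t)$.

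**Theorem 3 (linear reconstruction).** Assume (C), (M), $\alpha>1/2$ and $n\ge2$. Put $\rho=\min\{1,m^{1/(2\alpha+1)}n^{-\theta}\}$. Then
$$c\rho\le\inf_{\hat X}\sup_{\Pi\in\mathcal Q_L}E\|\hat X-X_\Pi^{\rm lin}\|^2\le C\rho\log^5n.$$
If $m\ge n\rho\log n$, the factor $\log^5n$ can be dropped. The upper bounds hold at every point $u$ and do not use (M). The lower bound already holds for Gaussian processes of rank one.

In particular, the linear reconstruction can be learned uniformly consistently if and only if $m=o(n^{2\alpha})$.

To compare with [1], let $O$ be an interval and $\mu=EX$. Let $(\lambda_k,\phi_k)$ be the eigenpairs of the covariance operator on $O$, with scores $\xi_k$. The Kneip–Liebl reconstruction from the noiseless fragment is
$$\mathcal L(u)=\mu(u)+\sum_k\xi_k\tilde\phi_k(u),\qquad\tilde\phi_k(u)=E[\xi_kX(u)]/\lambda_k.$$

**Corollary 2.** Assume (C), $\alpha=2$ and $\Pi\in\mathcal Q_L$. Suppose that $\lambda_k\le Ck^{-a}$ with $a>1$, and that $\sup_{k,u}|\tilde\phi_k(u)|\le C$. There is an estimator, not depending on $a$, with
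$$\sup_uE\big(\hat X(u)-\mathcal L(u)\big)^2\le C\big(m^{-(a-1)/a}+n^{-2(a-1)/(3a)}\big).$$

This improves both exponents in (1) and needs no eigenvalue gaps. The assumptions are not nested: [1] allows weak dependence and nonuniform designs, and does not impose the moment conditions defining $\mathcal Q_L$.

## 3. The convex hull of exponential vectors

Our model is the convex hull of a family with entropy of order $\epsilon^{-1/\alpha}$. Even for large $\alpha$, general theorems on convex hulls give only $\epsilon^{-2}$, up to logarithms [15]. The next lemma uses tensor structure to preserve the exponent $1/\alpha$.

In Sections 3 and 4, constants depend only on $\alpha$.

**Lemma 1.** Let $d\ge1$. Let $H=\bigoplus_{l\ge1}E_l$ be an orthogonal decomposition of a real Hilbert space, with $n_l=\dim E_l\le d2^l$. Let
$$T=\{h\in H:\ \|h_l\|^2\le d\,2^{-2\alpha l}\text{ for all }l\}.$$
For a finite signed measure $\nu$ on $T$, put $\|\nu\|_*^2=\iint e^{\langle h,h'\rangle}\,d\nu(h)\,d\nu(h')$.

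For every $\epsilon>0$, the probability measures on $T$ can be partitioned into at most $\exp(e^{Cd}\epsilon^{-1/\alpha})$ classes of $\|\cdot\|_*$-diameter at most $\epsilon$.

*Proof.* Write $A$ for a quantity of the form $e^{Cd}$, which may change from line to line. Set
$$\tau=\min\{1/2,\ 1/(12\alpha)\},\qquad\gamma=\tau\min\{\alpha,1\}/6.$$

**Step 1: blocks.** For a finitely supported sequence $\mathbf r=(r_l)_{l\geq1}$ of nonnegative integers, put
$$v_{\mathbf r}(h)=\bigotimes_l\frac{h_l^{\otimes r_l}}{\sqrt{r_l!}}.$$
Expanding $\prod_le^{\langle h_l,h_l'\rangle}$ in an absolutely convergent series gives
$$\|\nu\|_*^2=\sum_{\mathbf r}\Big\|\int v_{\mathbf r}\,d\nu\Big\|^2.\tag{3}$$
The term $\mathbf r=0$ vanishes for a difference of probability measures.

For $\mathbf r\ne0$, let $k$ be the largest index with $r_k>0$. Obtain $\mathbf s$ from $\mathbf r$ by reducing $r_k$ by one, and put $w=\sum_lls_l$. The pair $(k,\mathbf s)$ determines $\mathbf r$, and $\sum_lr_l\le w+1$. Summing over all finitely supported sequences,
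$$\sum_{\mathbf s}2^{-\gamma w}=\prod_{l\ge1}(1-2^{-\gamma l})^{-1}<\infty.\tag{4}$$

**Step 2: radius and dimension of a block.** Apply $x^s/s!\le e^x$ with $x=d2^{-2\gamma l}$ to get
$$\frac{(d2^{-2\alpha l})^{s}}{s!}\le2^{-2(\alpha-\gamma)ls}\exp(d2^{-2\gamma l}).$$
Hence, on $T$,
$$\|v_{\mathbf r}\|\le a_{\mathbf r}:=\prod_l\Big(\frac{(d2^{-2\alpha l})^{r_l}}{r_l!}\Big)^{1/2}\le A\,2^{-\alpha k-(\alpha-\gamma)w}.\tag{5}$$

For $0<z\le1/2$, we have $\binom{n_l+s-1}{s}\le z^{-s}(1-z)^{-n_l}\le z^{-s}e^{2n_lz}$. Use this with $z=2^{-(1+\gamma)l}$. The vectors $v_{\mathbf r}(h)$ lie in a tensor product of symmetric powers, whose dimension is
$$\prod_l\binom{n_l+r_l-1}{r_l}\le n_k\prod_l\binom{n_l+s_l-1}{s_l}\le A\,2^{k+(1+\gamma)w}.\tag{6}$$

**Step 3: two covering bounds.** For $0<\eta\le1$, let $N_{\mathbf r}(\eta)$ be the number of balls of radius $\eta a_{\mathbf r}$ needed to cover $\operatorname{conv}v_{\mathbf r}(T)$. By (6) and the volume bound,
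$$\log N_{\mathbf r}(\eta)\le A\,2^{k+(1+\gamma)w}\log(3/\eta).\tag{7}$$

On the other hand, $v_{\mathbf r}(h)$ depends only on $h_1,\dots,h_k$, which have total dimension at most $2d2^k$. Cover the ball containing each $h_l$ at relative precision $\eta/(2(w+1))$. Telescoping the tensor product gives an $(\eta a_{\mathbf r}/2)$-net of $v_{\mathbf r}(T)$ with log-cardinality at most $2d2^k\log(6(w+1)/\eta)$.

We now use Maurey's argument [16]. Each point of the convex hull is the mean of a random element of $v_{\mathbf r}(T)$. The average of $j$ independent copies has mean squared error at most $a_{\mathbf r}^2/j$. So the point is within $\eta a_{\mathbf r}/2$ of some average of $j=\lceil4/\eta^2\rceil$ elements. Replacing these elements by net points gives
$$\log N_{\mathbf r}(\eta)\le10\,d\,2^k\eta^{-2}\log(6(w+1)/\eta).\tag{8}$$

Take the geometric mean of (7) and (8), with weights $1-\tau$ and $\tau$. Since $\log(6(w+1)/\eta)\le C2^{\gamma w}\eta^{-\tau}$,
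$$\log N_{\mathbf r}(\eta)\le A\,2^{k+(1-\tau+2\gamma)w}\eta^{-3\tau}.$$
Put $t=k+(1-\tau/2)w$. By the choice of $\gamma$, this bound and (5) imply
$$a_{\mathbf r}\le A\,2^{-\alpha t}\,2^{-\gamma w},\qquad\log N_{\mathbf r}(\eta)\le A\,2^{t}\,2^{-\gamma w}\,\eta^{-3\tau}.\tag{9}$$

**Step 4: summation.** Fix a real number $J$. Cover each block with $t<J$ at relative precision $\eta=2^{-2\alpha(J-t)}$. Cover each other block by the single ball of radius $a_{\mathbf r}$ about zero.

For fixed $\mathbf s$, the values of $t$ are spaced one apart. By (4) and (9), the sum of the radii is at most
$$A2^{-\alpha J}\sum_{\mathbf s}2^{-\gamma w}\sum_k2^{-\alpha|J-t|}\le A2^{-\alpha J}.$$
Since $6\alpha\tau\le1/2$, the sum of the log-cardinalities is at most
$$A2^J\sum_{\mathbf s}2^{-\gamma w}\sum_{k:\,t<J}2^{-(J-t)/2}\le A2^J.$$

Classify a probability measure $\nu$ by recording, for each $\mathbf r\neq0$, the first covering ball that contains $\int v_{\mathbf r}\,d\nu$. There are at most $\exp(A2^J)$ classes. By (3), each has diameter at most $2A2^{-\alpha J}$. Choose $J$ to make this equal to $\epsilon$. ∎

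## 4. Proof of Theorem 2

**Lemma 2.** Let $G,G'$ be probability measures on $\{z\in\mathbb R^N:|z|^2\le b\}$, and let $\Phi=N(0,I_N)$. Then
$$\chi^2(G*\Phi\,\|\,G'*\Phi)\le e^{3b/2}\iint e^{3\langle z,z'\rangle}\,d(G-G')(z)\,d(G-G')(z').$$

*Proof.* Put $e_z(y)=\exp(\langle z,y\rangle-|z|^2/2)$ and $f_G=\int e_z\,dG$. By Cauchy–Schwarz, the divergence satisfies
$$\int\frac{(f_G-f_{G'})^2}{f_{G'}}\,d\Phi\le\|f_G-f_{G'}\|_{L^4(\Phi)}^2\ \|1/f_{G'}\|_{L^2(\Phi)}.$$
Jensen's inequality gives $\int f_{G'}^{-2}\,d\Phi\le\int e^{3|z|^2}dG'(z)\le e^{3b}$.

Nelson's hypercontractive inequality [17] states that the Ornstein–Uhlenbeck operator with correlation $1/\sqrt3$ is a contraction from $L^2(\Phi)$ to $L^4(\Phi)$. This operator maps $e_{\sqrt3z}$ to $e_z$. Hence
$$\|f_G-f_{G'}\|_{L^4(\Phi)}^2\le\Big\|\int e_{\sqrt3z}\,d(G-G')(z)\Big\|_{L^2(\Phi)}^2.$$
The identity $\int e_ze_{z'}\,d\Phi=e^{\langle z,z'\rangle}$ completes the proof. ∎

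**Step 1: localization.** Put $N=m+1$, $k=\lceil d\rceil$ and $\delta=Lk^{-\alpha}$. By (2),
$$\delta\le1,\qquad N\delta^2\le2d.$$
By the Kolmogorov–Tikhomirov bound [18], $B_L$ contains a $\delta$-net in supremum norm of size $M\le\exp(C(L/\delta)^{1/\alpha})\le e^{Cd}$. Partition $B_L$ accordingly into at most $M$ Borel cells.

Fix a cell with centre $x_0$. For $x$ in this cell write $z=x-x_0$, so that $\|z\|_\infty\le\delta$ and $\|z\|_\alpha\le2L$. Define
$$h(x)=\sqrt N\,\Big(\sqrt{3^j/j!}\;z^j\Big)_{j\ge1}\in\bigoplus_{j\ge1}L^2[0,1].$$
Then $\int_0^1e^{3z(u)z'(u)}du=1+\langle h(x),h(x')\rangle/N$.

Let $\Pi,\Pi'$ be laws on the cell, and let $\nu$ be the image of $\Pi-\Pi'$ under $h$. Condition on the times and subtract $x_0$ from the responses. Apply Lemma 2 with $b=2d$, and average over the independent times. This gives
$$\chi^2(P_\Pi\|P_{\Pi'})\le e^{3d}\iint\Big(1+\frac{\langle h,h'\rangle}{N}\Big)^Nd\nu\,d\nu\le e^{3d}\|\nu\|_*^2.\tag{10}$$
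The last step uses $\iint\langle h,h'\rangle^j\,d\nu\,d\nu\ge0$ and $\binom Nj N^{-j}\le1/j!$.

**Step 2: Lemma 1 applies.** For $l\ge1$, let $z_l$ be the piecewise Taylor polynomial of $z$, of degree $r_0$, on $k2^l$ equal intervals. For $l\le0$, put $z_l=0$. For every integer $l$,
$$\|z-z_l\|_\infty\le2\delta2^{-\alpha l},\qquad\|z_l\|_\infty\le3\delta.$$

For $l\ge0$, define a space $W_l$ of sequences of functions as follows. For $j<l$, the $j$th entry is a piecewise polynomial of degree at most $jr_0$ on $k2^{l-j}$ equal intervals. For $j\ge l$, it is zero. These spaces are nested, $W_0=\{0\}$, and
$$\dim W_l\le k2^l\sum_{j\ge1}(jr_0+1)2^{-j}\le Cd2^l.$$
Approximating $z^j$ by $(z_{l-j})^j$ gives
$$\operatorname{dist}(h(x),W_l)^2\le N\sum_{j\ge1}\frac{3^j}{j!}\Big(j(3\delta)^{j-1}\,2\delta\,2^{-\alpha(l-j)}\Big)^2\le Cd\,2^{-2\alpha l}.$$

Take $E_l=W_l\ominus W_{l-1}$. The component of $h(x)$ in $E_l$ has norm at most $\operatorname{dist}(h(x),W_{l-1})$. So $h$ maps the cell into the set $T$ of Lemma 1, with $Cd$ in place of $d$.

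Apply Lemma 1 at precision $e^{-3d/2}\epsilon$. This partitions the laws on the cell, and we choose one law from each nonempty class. The resulting family has log-cardinality at most $e^{Cd}\epsilon^{-1/\alpha}$. By (10), it approximates every law on the cell within $\chi^2$-divergence $\epsilon^2$.

**Step 3: combining cells.** Decompose a general law over the cells as $\Pi=\sum_{i}\pi_i\Pi_i$. Let $\Pi_i'$ approximate $\Pi_i$ as in Step 2.

Round each $\pi_i$ up to a positive multiple of $\epsilon^2/M$ and normalize. The resulting weights satisfy $\pi'_i\ge\pi_i/(1+\epsilon^2)$. There are at most $(1+M/\epsilon^2)^M$ possible weight vectors.

Put $\Pi'=\sum_i\pi'_i\Pi_i'$, and let $p_i,p_i'$ be the densities of $P_{\Pi_i},P_{\Pi_i'}$. By Cauchy–Schwarz,
$$1+\chi^2(P_\Pi\|P_{\Pi'})=\int\frac{(\sum_i\pi_ip_i)^2}{\sum_i\pi_i'p_i'}\le\sum_i\frac{\pi_i^2}{\pi_i'}\int\frac{p_i^2}{p_i'}\le(1+\epsilon^2)^2\le 1+3\epsilon^2.$$
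The logarithm of the number of possible $\Pi'$ is at most
$$M\log(1+M/\epsilon^2)+Me^{Cd}\epsilon^{-1/\alpha}\le e^{C'd}\epsilon^{-1/\alpha}.$$
Replacing $\epsilon$ by $\epsilon/\sqrt3$ proves Theorem 2. ∎

## 5. The upper bound in Theorem 1

Take $\mathcal S$ from Theorem 2 with $\epsilon^2=n^{-\theta}$. Let $Q_\Pi$ be the law of one training record, including its window. Given the window and times, the density of the $i$th record is
$$q_{\Pi,i}=\int\prod_{j:\,U_{ij}\in O_i}\varphi\big(Y_{ij}-x(U_{ij})\big)\,d\Pi(x),$$
where $\varphi$ is the standard normal density. Define
$$\hat\Pi\in\arg\max_{\Pi'\in\mathcal S}\ \prod_{i=1}^nq_{\Pi',i}.$$

**Hellinger risk.** We use the argument of Barron and Cover [19]. Write $\mathsf H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$, and put
$$B(\Pi')=-\log\int\sqrt{dQ_\Pi\,dQ_{\Pi'}}\ \ge\ \tfrac12\mathsf H^2(Q_\Pi,Q_{\Pi'}).$$
For each fixed $\Pi'$, the variable $e^{nB(\Pi')}\prod_i(q_{\Pi',i}/q_{\Pi,i})^{1/2}$ has mean one. At $\Pi'=\hat\Pi$, its mean is therefore at most $|\mathcal S|$. Jensen's inequality and the definition of $\hat\Pi$ give
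$$n\,EB(\hat\Pi)\le\log|\mathcal S|+\frac12E\sum_i\log\frac{q_{\Pi,i}}{q_{\hat\Pi,i}}\le\log|\mathcal S|+\frac n2\min_{\Pi'\in\mathcal S}\mathrm{KL}(Q_\Pi\|Q_{\Pi'}).$$
By data processing, $\mathrm{KL}(Q_\Pi\|Q_{\Pi'})\le\mathrm{KL}(P_\Pi\|P_{\Pi'})\le\chi^2(P_\Pi\|P_{\Pi'})$. Hence
$$E\,\mathsf H^2(Q_\Pi,Q_{\hat\Pi})\le\frac{2\log|\mathcal S|}n+\epsilon^2\le e^{Cd}n^{-\theta}.\tag{11}$$

**From Hellinger distance to regret.** Fix $\Pi'\in\mathcal P_L$. Let $F_u,F_u'$ be the laws of $(\mathcal D,Y_0)$ under $\Pi,\Pi'$, where $Y_0=X(u)+\varepsilon_0$ is an additional measurement.

Given $U_{10}=u$ and a window $O_1\supseteq O\cup\{u\}$, the first training record contains a copy of $(\mathcal D,Y_0)$. Conditioning and data processing give
$$\mathsf H^2(Q_\Pi,Q_{\Pi'})\ge\int_0^1P(O_1\supseteq O\cup\{u\})\,\mathsf H^2(F_u,F_u')\,du.\tag{12}$$

Let $f,f'$ be the two conditional densities of $Y_0$ given $\mathcal D$. Their means are $X_\Pi^*(u)$ and $X^*_{\Pi'}(u)$. Their second moments are at most $1+L^2$. By Cauchy–Schwarz,
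$$\big(X_\Pi^*(u)-X_{\Pi'}^*(u)\big)^2\le\mathsf H^2(f,f')\int y^2(\sqrt f+\sqrt{f'})^2dy\le4(1+L^2)\,\mathsf H^2(f,f').$$

Let $\tilde F$ have the $\mathcal D$-marginal of $F_u$ and the conditional density $f'$. Then $\mathsf H(\tilde F,F_u')$ is the distance between the two $\mathcal D$-marginals, which is at most $\mathsf H(F_u,F_u')$. By the triangle inequality,
$$E_\Pi\mathsf H^2(f,f')=\mathsf H^2(F_u,\tilde F)\le4\,\mathsf H^2(F_u,F_u').$$

Apply these bounds with $\Pi'=\hat\Pi$, which is independent of $\mathcal D$, and use (11) and (12). Since $16(1+L^2)\le e^{Cd}$, this proves part (a). The upper bound in (b) follows from (C) and the trivial bound $4L^2$. ∎

**Proof of Corollary 1.** Use the estimator above with $L=L_0\sqrt{8\log n}$. Then $\eta:=P(X\notin B_L)\le2n^{-8}$, and (2) gives $d=o(\log n)$.

Let $\Pi_L$ be $\Pi$ conditioned on $B_L$, and let $r_L\le L^2$ be the optimal reconstruction risk under $\Pi_L$. The optimal risk under $\Pi$ is at least $(1-\eta)r_L$.

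Conditionally on all $n+1$ curves lying in $B_L$, the estimator has risk at most $r_L+\pi_0^{-1}e^{Cd}n^{-\theta}$. By Cauchy–Schwarz, the complementary event contributes at most $CL^2\sqrt{(n+1)\eta}$. Subtracting the optimal risk proves the claim. ∎

## 6. The lower bounds

One construction proves both lower bounds. Part of the observed fragment identifies one of $V$ subpopulations. Another part carries a weak signal about the missing fragment. Reading that signal requires a key specific to the subpopulation, and the training sample is too small to reveal the keys.

We may give the statistician complete training records.

**Construction.** By (M), choose disjoint open intervals $I_1,I_2\subset O$ and $I_3\subset[0,1]\setminus O$. Fix a nonzero smooth $\psi$ supported in $I_3$, with $\|\psi\|_\alpha\le L/3$.

For each integer $k\geq1$, rescaling a smooth bump gives $k$ disjointly supported bumps in $I_1$ or $I_2$. Each has squared $L^2$ norm $c_1k^{-2\alpha-1}$. Every signed sum of them has Hölder norm at most $\min\{L/3,1\}$.

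*Subpopulation labels.* Take $k=\lfloor c_2m^{1/(2\alpha+1)}\rfloor$, with $c_2$ small, and first suppose $k\ge8$. The Varshamov–Gilbert lemma [20, Lemma 2.9] gives $V\ge2^{k/8}$ sign vectors at pairwise Hamming distance at least $k/8$. Let $g_1,\dots,g_V$ be the corresponding sums of $k$ bumps in $I_1$.

For $v\ne v'$, the Hellinger affinity of one measurement is
$$\int_0^1e^{-(g_v-g_{v'})^2/8}\le1-ck^{-2\alpha}.$$
Thus maximum likelihood, using those of $m-1$ uniform times that fall in $I_1$, misidentifies $v$ with probability at most
$$2^k\exp\big(-c(m-1)k^{-2\alpha}\big)\le1/2,\tag{13}$$
provided $c_2$ is small enough.

If $k<8$, take $V=1$ and $g_1=0$. In both cases $V\ge c\exp(cm^{1/(2\alpha+1)})$. For Theorem 3, always take $V=1$ and $g_1=0$.

*Keys.* Take $p$ bumps $b_1,\dots,b_p$ in $I_2$, where
$$p=\Big\lceil C_1\max\big\{m^{1/(2\alpha)},\ (nm/V)^{1/(2\alpha+1)}\big\}\Big\rceil.$$
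Put $\beta=1/144$ and $\Delta=m\sum_l\|b_l\|^2=c_1mp^{-2\alpha}$. For a sufficiently large constant $C_1$,
$$\frac{n(m+1)}V\|b_l\|^2\le\beta,\qquad c\min\big\{1,\ m^{1/(2\alpha+1)}(V/n)^\theta\big\}\le\Delta\le1.\tag{14}$$

For $\omega\in\{-1,1\}^{V\times p}$, put $f_v=\sum_l\omega_{vl}b_l$. Let $\Pi_\omega$ be the law of
$$X=g_v+\xi\,(f_v+\psi),$$
where $v$ is uniform on $\{1,\dots,V\}$ and $\xi$ is independent of $v$.

For Theorem 1, $\xi$ is a uniform sign, so $\Pi_\omega\in\mathcal P_L$. For Theorem 3, $\xi\sim N(0,1)$, so $\Pi_\omega\in\mathcal Q_L$ and $X^*=X^{\rm lin}$. In both cases $E\xi^2=1$ and $E\xi^4\le3$.

Draw $\omega$ uniformly at random. All expectations below include this draw. For any reconstruction, put $\hat\xi=\langle\hat X,\psi\rangle/\|\psi\|^2$, and let $\xi^*=E[\xi\mid\mathcal D,\omega]$. Projecting on $\psi$ gives
$$E\|\hat X-X^*_{\Pi_\omega}\|^2\ge\|\psi\|^2\big\{E(\hat\xi-\xi)^2-E(\xi^*-\xi)^2\big\}.\tag{15}$$

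**The oracle gains a multiple of $\Delta$.** Let $\hat v$ be the maximum likelihood label computed from the new curve's measurements in $I_1$. It is independent of $(\omega,\xi)$. An oracle that knows $\omega$ can compute
$$S=\sum_{j:\,U_j\in I_2}Y_jf_{\hat v}(U_j).$$
Put $F=\sum_lb_l^2\le1$. Averaging over $\omega$ gives $E[f_v(t)f_{v'}(t)]=1\{v=v'\}F(t)$ for fixed labels. Conditioning on $U_j\in I_2$ and using (13),
$$E[\xi S]=\sum_jE\big[1\{\hat v=v\}F(U_j)\big]\ge\Delta/2.$$
Given the times, the errors in $I_2$ are independent of $\hat v$. Therefore
$$ES^2\le E\Big(\sum_jF(U_j)\Big)^2+\Delta\le\Delta^2+2\Delta\le3\Delta.$$
It follows that
$$E(\xi^*-\xi)^2\le E(S/6-\xi)^2\le1-\Delta/12.\tag{16}$$

**The statistician gains less.** We use two elementary facts about a uniform sign $s$. First, for any observation $W$, the mutual information satisfies
$$\tfrac12E\big(E[s\mid W]^2\big)\le I(s;W)\le E\big(E[s\mid W]^2\big).\tag{17}$$
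These are Pinsker's inequality and $\mathrm{KL}\le\chi^2$. Second, if $W\mid s\sim N(s\lambda,1)$, then $I(s;W)\le\lambda^2/2$, and so
$$E\big(E[s\mid W]^2\big)\le\lambda^2.\tag{18}$$

Let $\mathcal G$ be generated by the training data, all training variables $(v_i,\xi_i)$, and the new curve's label $v$, amplitude $|\xi|$ and times.

Given $\mathcal G$, the coordinates of $\omega$ are independent, because the likelihood factorizes. The sign $\omega_{vl}$ has been observed through a Gaussian statistic with squared signal strength $\sum_{i:v_i=v}\xi_i^2\sum_jb_l(U_{ij})^2$. Put $t_l=E[\omega_{vl}\mid\mathcal G]$. By (14) and (18),
$$Et_l^2\le\beta.$$
Moreover, $t_l$ is independent of $|\xi|$ and of the new curve's times.

Now condition on $\mathcal G$, and put $s=\operatorname{sign}\xi$. The new responses carry information about $s$ only through the statistics
$$Z_l\sim N(s\,\omega_{vl}\Lambda_l,\,1),\qquad\Lambda_l^2=\xi^2\sum_jb_l(U_j)^2.$$
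They are independent given $s$.

The product $s\omega_{vl}$ is a uniform sign independent of $\omega_{vl}$. Hence $E[s\mid Z_l]=t_lE[s\omega_{vl}\mid Z_l]$. By (17) and (18), $I(s;Z_l)\le t_l^2\Lambda_l^2$. Conditional independence then gives
$$I(s;Z_1,\dots,Z_p)\le\sum_lt_l^2\Lambda_l^2.$$
Apply (17) again and average over $\mathcal G$:
$$E\big(E[\xi\mid\mathcal G,\mathcal D]^2\big)\le2\sum_lE[\xi^2t_l^2\Lambda_l^2]\le2\beta\Delta\,E\xi^4\le\Delta/24.$$
Thus every estimator satisfies $E(\hat\xi-\xi)^2\ge1-\Delta/24$.

By (15) and (16), the regret averaged over $\omega$ is at least $\|\psi\|^2\Delta/24$. Together with (14) and the two choices of $V$, this proves the lower bounds in Theorems 1 and 3. ∎

## 7. The upper bound for linear reconstruction

We estimate the prediction risk, which is a quadratic form, with small *relative* error. The construction combines a sparse grid [21] with a uniform median-of-means argument in the style of [22].

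We use only training curves with complete windows. There are at least $\pi_0n/2$ of them except with probability $e^{-cn}$, in which case we predict zero. So, at the cost of constants, assume that all $n$ windows are complete.

The zero predictor has squared error at most $L^2$. We may therefore assume that the claimed bound is smaller than any prescribed constant. In particular $\rho<1$ and $m\le n^{2\alpha}$. Put $p=n\rho=(nm)^{1/(2\alpha+1)}$.

**Step 1: relative error suffices.** Fix $t_0=u$, and condition on the new curve's observed times $t_1,\dots,t_N$, where $N\le m$. For $\zeta=(b,v)\in\mathbb R\times\mathbb R^{N+1}$, define
$$\ell_\zeta(x)=b+\sum_{j=0}^Nv_jx(t_j),\qquad q(\zeta)=E\ell_\zeta(X)^2+|v|^2.$$
The form $q$ is positive definite. If $v_0=1$, then $q(\zeta)-1$ is the risk of the predictor $-b-\sum_{j\ge1}v_jY_j$. So the minimizer $\zeta^*$ of $q$ on $\{v_0=1\}$ gives $X^{\rm lin}_\Pi(u)$, and $q(\zeta^*)\le1+L^2$.

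Suppose that a quadratic form $\hat q$ satisfies $|\hat q-q|\le\eta q$ with $\eta\le1/2$. Let $\hat\zeta$ minimize $\hat q$ on $\{v_0=1\}$, and put $e=\hat\zeta-\zeta^*$. For the associated bilinear forms, $\hat q(\hat\zeta,e)=q(\zeta^*,e)=0$. Thus
$$(1-\eta)q(e)\le\hat q(e)=(q-\hat q)(\zeta^*,e)\le\eta\sqrt{q(\zeta^*)q(e)},$$
and so
$$q(e)\le4\eta^2(1+L^2).\tag{19}$$
The left side is the mean squared difference between the two predictors.

**Step 2: an almost unbiased statistic.** Let $J$ be the least integer with $2^{-2\alpha J}\le\rho$. For $0\le l\le J$, put $k_l=2^l\lceil m^{1/(2\alpha)}\rceil$. Then $J+1\le C\log n$, $k_J\asymp p$ and $k_0\le m$.

Let $P_l$ be the $L^2$ projection onto piecewise polynomials of degree $r_0$ on $k_l$ equal intervals. Since $\|x-P_lx\|_\infty\le C\|x\|_\alpha k_l^{-\alpha}$,
$$|\ell_\zeta(x)-\ell_\zeta(P_lx)|\le C\|x\|_\alpha|v|\,2^{-\alpha l}.\tag{20}$$

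Write $\ell_\zeta(P_lx)=b+\langle g_l,x\rangle$, where $g_l=\sum_jv_jP_l(t_j,\cdot)$. Each projection kernel $P_l(t_j,\cdot)$ is supported on one interval and has squared norm at most $Ck_l$.

By the Chernoff and union bounds, with probability at least $1-n^{-4\alpha-1}$, every interval at every level $l\le J$ contains at most $C(m/k_l+\log n)$ of the $t_j$. On this event,
$$\|g_l\|^2/m\le CG_l|v|^2,\qquad G_l:=1+k_l(\log n)/m.\tag{21}$$

Split the $m+1$ measurements of training curve $i$ into two nearly equal halves. Let $A_l$ be $b$ plus the average of $Y_{ij}g_l(U_{ij})$ over the first half. Define $A_l'$ in the same way from the second half. With $A_{-1}=0$, put
$$S_i(\zeta)=\sum_{l=0}^J(A_l-A_{l-1})A'_{J-l}.$$

Write $y=\ell_\zeta(X_i)$, $y_l=\ell_\zeta(P_lX_i)$ and $y_{-1}=0$. Given $X_i$, the halves are independent, and $A_l$ and $A_l'$ have mean $y_l$. Hence
$$y^2-E[S_i\mid X_i]=y(y-y_J)+\sum_{l=0}^J(y_l-y_{l-1})(y-y_{J-l}).$$
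By (20) and Cauchy–Schwarz,
$$\big|ES_i(\zeta)+|v|^2-q(\zeta)\big|\le C(J+1)\sqrt\rho\;q(\zeta).\tag{22}$$

Put $W=y^2+(1+\|X_i\|_\alpha^2)|v|^2$. The definition of $\mathcal Q_L$ gives $EW^2\le Cq(\zeta)^2$. By (20) and (21), $E[A_l^2\mid X_i]\le CG_lW$, and likewise for $A'_l$. Thus
$$E(A_lA'_{l'})^2\le CG_lG_{l'}\,q(\zeta)^2.\tag{23}$$
When $l+l'\le J$, we have $k_lk_{l'}\le k_0k_J\le Cmp$. Consequently,
$$ES_i(\zeta)^2\le C(J+1)^2\big(1+p(\log n)^2/m\big)\,q(\zeta)^2.\tag{24}$$

**Step 3: uniformity in $\zeta$.** Since $g_l=P_lg_J$, the statistic $S_i$ is a quadratic form in $(b,g_J)$. This vector ranges over a space of dimension $D\le C\min\{m,p\}$.

Split the curves into an odd number $K\asymp D+\log n$ of equal groups, with a large implied constant, and discard any remainder. Then
$$K\le C\min\{p,\ m\log n\},$$
and $K\le n$ because $\rho$ is small. Let $M(\zeta)$ be $|v|^2$ plus the median of the group averages of $S_i(\zeta)$.

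By Chebyshev's inequality, a group average exceeds its mean by more than two standard deviations with probability at most $1/4$. The same holds for downward deviations.

View each group average as a random quadratic form $Q$ on $\mathbb R^D$. The deviation events have the form $\{Q:\pm Q(z)>t\}$. They are defined by one polynomial inequality of degree two in the $D+1$ parameters $(z,t)$, so they form a class of VC dimension $O(D)$ [23, Ch. 8]. For such a class and $K\ge CD$, all empirical frequencies differ from their probabilities by less than $1/4$, except with probability $e^{-cK}$ [23, Ch. 4]. Our choice of $K$ makes this at most $n^{-4\alpha-1}$.

On the resulting event, the median is within two group standard deviations of the mean, simultaneously for all $\zeta$. By (22) and (24), $|M-q|\le\delta q$, where $\delta>0$ is deterministic and
$$\delta^2\le C(J+1)^2\Big\{\rho+\frac{\min\{p,m\log n\}}{n}\Big(1+\frac{p\log^2n}m\Big)\Big\}\le C\rho\log^5n.$$

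If $m\ge p\log n$, use $S_i=A_JA_J'$ instead. By (20), its bias is at most $C\sqrt\rho\,q$. By (23), its second moment is at most $Cq^2$. The same argument then gives $\delta^2\le C\rho$.

**Step 4: the estimator.** We may assume $\delta\le1/8$. From a fixed enumeration of the positive definite rational quadratic forms, choose the first $\hat q$ with $|M-\hat q|\le2\delta\hat q$. Predict using its minimizer $\hat\zeta$ on $\{v_0=1\}$. If there is no such form, or if $|\hat\zeta|>C_2\sqrt m$, predict zero.

On the good events of Steps 2 and 3, such a form exists, because any rational form close enough to $q$ qualifies. The chosen form satisfies $|\hat q-q|\le4\delta q$, so (19) gives squared error at most $C\delta^2$. Also $q(\hat\zeta)\le C$, which implies $|\hat v|\le C$ and $|\hat b|\le C\sqrt m$. Hence the cutoff is inactive if $C_2$ is large.

Off the good events, the cutoff bounds the conditional squared error by $Cm^2\le Cn^{4\alpha}$. This contributes at most $C/n\le C\rho$. Theorem 3 follows. ∎

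**Proof of Corollary 2.** Discard measurements so that $m$ is replaced by $m_0=\min\{m,\lfloor n^{2/3}\rfloor\}$. Then $\rho\le n^{-2/3}$. By Theorem 3, we can estimate the corresponding $X_\Pi^{\rm lin}(u)$ with mean squared error at most $Cn^{-2/3}\log^5n$.

The residual $X(u)-\mathcal L(u)$ is centred and uncorrelated with $X(t)$ for all $t\in O$ [1, Theorem 2.3]. So $X_\Pi^{\rm lin}(u)$ is also the best affine predictor of $\mathcal L(u)$. Compare it with the affine predictor
$$\mu(u)+\frac1{m_0}\sum_{j\le m_0:\,U_j\in O}\big(Y_j-\mu(U_j)\big)\,g(U_j),\qquad g=\sum_{k\le K}\tilde\phi_k(u)\phi_k.$$
Given $X$, its mean is the $K$-term truncation of $\mathcal L(u)$. Its expected conditional variance is at most $C\|g\|^2/m_0\le CK/m_0$. The mean squared truncation error is at most $CK^{1-a}$.

Taking $K=\lceil m_0^{1/a}\rceil$ gives $E(X_\Pi^{\rm lin}(u)-\mathcal L(u))^2\le Cm_0^{-(a-1)/a}$. The triangle inequality completes the proof. ∎

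## 8. Complements and limitations

**The extra training point is necessary.** Take disjoint bumps $b_1,\dots,b_m$ in $O$ and $b_0$ outside $O$. Let $X=\sum_js_jb_j$, with signs uniform subject to $\prod_js_j=1$ under one law and $\prod_js_j=-1$ under another. Any $m$ of the signs are independent, so records with $m$ points cannot distinguish the two laws. On the support of $b_0$, the two optimal reconstructions are negatives of each other, and they are nonzero with positive probability.

**Some coverage condition is necessary.** If no training window meets the supports of both $b_0$ and $b_1$, the laws of $s(b_1+b_0)$ and $s(b_1-b_0)$ are indistinguishable. This is the identifiability problem for short fragments studied in [24, 25].

**Better training curves do not remove the threshold.** In Section 6, $t_l=0$ unless the new label occurs in the training sample, so $Et_l^2\le n/V$. The constant lower bound for $m\ge C(\log n)^{2\alpha+1}$ therefore holds even if the training curves are observed everywhere without noise.

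**Unknown noise level.** Suppose the error standard deviation $\sigma$ is only known to lie in a compact subinterval of $(0,\infty)$. Maximize the likelihood over the union of the sieves for a grid of values $\sigma'$ with mesh $(nm)^{-1/2}$. Replacing $\sigma$ by the nearest $\sigma'$ costs $O(1/n)$ in Kullback–Leibler divergence per record. The Donsker–Varadhan inequality gives
$$\mathrm{KL}(P\|P'')\le2\,\mathrm{KL}(P\|P')+\log\big(1+\chi^2(P'\|P'')\big).$$
The grid adds $O(\log(nm))$ to the log-cardinality of the sieve. The proof in Section 5 therefore gives the same rate in Theorem 1(b).

**What is not proved.** The constants in the two exponents of Theorem 1(b) are not matched, and Theorem 3 leaves a logarithmic gap for sparse designs. The estimators use the class parameters, such as $\alpha$ and $L$. They establish the statistical limits of reconstruction, and no claim is made that they can be computed in polynomial time.
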